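\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Non-Fermi-Liquid Physics from Tunnelling Impurities with No Spatial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity tunnelling in a metal can show non-Fermi-liquid behavior without fine tuning if its site has triangular symmetry, but an arbitrarily small strain then destroys this behavior at low enough temperature. It is shown here that no spatial symmetry is needed. A two-state impurity coupled to four orbital channels is solved exactly by means of a hidden $SU(6)$ current algebra. Over an open region of the resulting manifold of fixed points, {\em every} relevant operator is forbidden by time reversal, spin rotation or charge conservation, and every allowed marginal operator is exactly marginal. The non-Fermi liquid is therefore a stable {\em phase}. It survives to zero temperature in the presence of strain, level splitting, channel anisotropy, nearby static scatterers and coupling to further channels. The residual entropy is $\ln 2$, the elastic one-electron scattering amplitude vanishes in four channels, and the exponents vary continuously. The spin-1 four-channel Kondo fixed point lies on the edge of the phase, which connects the phase to a weakly coupled three-site impurity.
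\end{abstract}

\maketitle

\section{Introduction}

Non-Fermi-liquid impurity fixed points, of which the two-channel Kondo (2CK) fixed point \cite{NB} is the simplest, are usually unstable to perturbations that a real metal supplies. Vlad\'ar and Zawadowski \cite{VZ} removed channel anisotropy by letting a non-magnetic impurity tunnel between two sites, with the electron spin as the channel index. The splitting of the two impurity levels remains relevant, however, and has to be tuned away \cite{MF2,Ye}.

Moustakas and Fisher \cite{MF} asked how little symmetry is enough to make tuning unnecessary. They showed that the triangular group $C_{3v}$ suffices, together with time reversal and spin rotation, provided that the lowest impurity state is an orbital doublet. They also found the weakness of this mechanism. A strain that splits the doublet by $M$ restores a Fermi liquid below
\begin{equation}
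T_M\sim |M|^2/T_K , \label{TM}
\end{equation}
where $T_K$ is the Kondo temperature.

Later work has added fixed points and new ways to reach them, but has kept this dependence on symmetry. Multilevel impurities flow toward $SU(N)$ fixed points until their splittings stop the flow \cite{Zarand}. Interactions can pull an excited doublet below a singlet, but the degeneracy of the doublet must come from the lattice \cite{Kroha}. The frustrated trimer of Ingersent, Ludwig and Affleck \cite{ILA} tolerates particle-hole asymmetry and even a magnetic field, yet a distortion of the triangle is relevant with dimension $1/5$. Multipolar Kondo fixed points also rely on the point group \cite{Patri}. The topological Kondo effect \cite{Beri} does not, but it needs well separated Majorana modes in a superconductor to suppress the splitting.

In this paper we show that the point group can be {\em trivial}. We find an open set of Hamiltonians, among all local impurity Hamiltonians that respect only charge conservation, spin rotation and time reversal, which flow to non-Fermi-liquid fixed points. Within this set $T_M=0$ even though $M\neq0$, and no degeneracy of the bare impurity levels is needed. To our knowledge no such phase has been found before for an impurity in an ordinary metal. It differs from ferromagnetic-like phases \cite{Schiller,Wang}, in which the impurity freezes and the electrons scatter elastically. Here the impurity correlations decay and the scattering remains inelastic at the Fermi energy.

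The mechanism has three steps. Coupling to a second doublet of electron orbitals raises the dimension of the level splitting from $1/2$ to $1$. A particular two-electron assisted hopping term is then exactly marginal. When this term is turned on, the remaining dangerous operators split into relevant and irrelevant ones, and the relevant ones are all odd under time reversal.

Several of our tools are borrowed. The first unitary transformation is that of Emery and Kivelson \cite{EK}, and the importance of two-electron assisted hopping was recognized in Refs.~\cite{MF2,MF}. Solving a marginal boundary interaction by recognizing it as a current follows Refs.~\cite{CKLM,RS}. The closest impurity precedent is the marginal line of the two-impurity two-channel model \cite{GS}, which requires channel symmetry. Exchange anisotropy has long been known to be marginal in the spin-1 four-channel model \cite{ALPC}, and the orbital sector of four-channel models is known to reduce to free bosons \cite{FG}. What is new is the full manifold of fixed points, its protection by time reversal, and its stability to all allowed perturbations.

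\subsection{Outline}

Section \ref{model} defines the model. Section \ref{alg} derives its current algebra and the action of time reversal. In Section \ref{fp} we obtain the operator spectrum, establish stability and find the low temperature behavior. Section \ref{weak} makes contact with a weakly coupled three-site impurity, and Section \ref{concl} discusses the limits of the result.

\section{Model}
\label{model}

The impurity has two states, described by Pauli matrices. We take the eigenstates of $\sigma_z$ to be time reverses of each other. For a triangular impurity they are the left and right circulating states, and $\sigma_{x,y}$ couple to strain. For an impurity in a double well, $\sigma_z$ is the current between the wells, and $\sigma_{x,y}$ are the tunnelling and asymmetry terms.

As usual the electrons are chiral fields of unit velocity, incoming for $x<0$ and outgoing for $x>0$. Four orbital channels $\psi_{i\mu s}$ couple strongly to the impurity. Here $i=1,2$ labels two pairs of orbitals, $\mu=\pm$ labels the two complex conjugate members of a pair, and $s$ is the spin. We also keep any finite number of real spectator channels $\zeta$.

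Let $\Theta$ be time reversal combined with a spin rotation by $\pi$. It is antiunitary and acts as
\begin{equation}
\psi_{i\pm s}(x)\to\psi_{i\mp s}(-x),\qquad \zeta(x)\to\zeta(-x),\qquad
\sigma_z\to-\sigma_z,\qquad \sigma_\pm\to\sigma_\mp . \label{Theta}
\end{equation}
We call a local Hermitian operator {\em allowed} if it is neutral, a spin singlet and even under $\Theta$. No other symmetry is imposed on perturbations.

The reference Hamiltonian is ${\cal H}_0+{\cal H}_z+{\cal H}_2$, where ${\cal H}_0$ is the kinetic energy and
\begin{eqnarray}
{\cal H}_z&=&\frac{\pi}{2}\,\sigma_z\,\psi^\dagger L\psi(0), \label{Hz}\\
{\cal H}_2&=&\lambda\,\sigma_+\left(3X_{12}^2+3X_{21}^2-4X_{12}X_{21}-2X_{11}X_{22}\right)+{\rm h.c.} \label{H2}
\end{eqnarray}
Here $L$ is the diagonal matrix with entries $\mu$, and $X_{ij}=\sum_s\psi^\dagger_{i-s}\psi_{j+s}(0)$. The term ${\cal H}_z$ is two copies of the Emery-Kivelson coupling, $Q_1=1/2$ in the notation of Ref.~\cite{MF}. The term ${\cal H}_2$ is a two-electron assisted hopping, whose short distance regularization is fixed in Eq.~(\ref{Hstar}) below. The special coefficients only select a solvable point. We will show that all sufficiently small allowed changes, including a splitting $M\sigma_++M^*\sigma_-$, leave the system in the same phase.

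\section{Hidden Currents and Time Reversal}
\label{alg}

\subsection{Operators at the decoupled point}

For $\lambda=0$, $\sigma_z$ is conserved and the electrons obey $\psi(0^+)=-i\sigma_zL\,\psi(0^-)$. The unitary transformation $\exp[\frac{i\pi}{2}\sigma_z\int_0^\infty\psi^\dagger L\psi\,dx]$ removes ${\cal H}_z$. It leaves free fields $\chi$, which commute with the transformed Pauli matrices, and
\begin{equation}
\psi_{\rm in}=\chi,\qquad \psi_{\rm out}=-i\sigma_zL\chi . \label{inout}
\end{equation}
We bosonize the eight fields as $\chi^\dagger\sim e^{i\Phi}$, with Klein factors understood. The operator $e^{ip\cdot\Phi}$ has dimension $p^2/2$ and charge $Q=\sum p$. The original flip operator becomes
\begin{equation}
\sigma_+^{\rm bare}\propto\sigma_+e^{ip_0\cdot\Phi(0)},\qquad (p_0)_{i\mu s}=\mu/2, \label{bare}
\end{equation}
and has dimension one. Multiplying by electron fields generates all local operators of the impurity and the four channels, which we call {\em core} operators. Up to factors of derivatives of $\Phi$, they are
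\begin{equation}
\{1,\sigma_z\}\,e^{ip\cdot\Phi}\ \ {\rm with}\ p\in\mathbb Z^8,\qquad
\{\sigma_x,\sigma_y\}\,e^{ip\cdot\Phi}\ \ {\rm with}\ p\in(\mathbb Z+\tfrac12)^8 . \label{ops}
\end{equation}
In particular, the transformed $\sigma_x$ by itself is not a local operator.

The vectors in Eq.~(\ref{ops}) with $Q=0$ form the root lattice of $E_7$. The corresponding electronic fields are thus mutually local and form the $E_7$ current algebra at level one, with central charge $7$ \cite{CFT}. The spin currents form an $SU(2)_4$ subalgebra with central charge $2$. We need the algebra ${\cal V}$ of fields that commute with the spin currents.

The dimension one fields of ${\cal V}$ are the spin singlets among the $E_7$ currents. Those with integer $p$ are the fifteen orbital currents, which generate $SU(4)_2=SO(6)_2$. The seventy with half-integer $p$ transform as four fermions in eight states. Under spin and orbital rotations they decompose as
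\begin{equation}
{\bf 70}=({\bf 1},{\bf 20'})+({\bf 3},{\bf 15})+({\bf 5},{\bf 1}),
\end{equation}
where ${\bf 20'}$ is the traceless symmetric tensor of $SO(6)$. The ${\bf 15}$ and ${\bf 20'}$ close into the Lie algebra of $SU(6)$. Its level is one, since $SO(6)$ has index two in $SU(6)$.

The algebra $SU(6)_1$ has central charge $5=7-2$. It has six conformal towers, with lowest dimensions
\begin{equation}
r(6-r)/12=0,\ \tfrac5{12},\ \tfrac23,\ \tfrac34,\ \tfrac23,\ \tfrac5{12}\qquad (r=0,\dots,5). \label{towers}
\end{equation}
Only the first is an integer, so ${\cal V}$ is exactly the vacuum tower of $SU(6)_1$.

We write the currents as $K_A(x)$, linear in the traceless $6\times6$ matrix $A$, with $K_A^\dagger=K_{A^\dagger}$. They are normalized like the bilinears of six free fermions. Antisymmetric $A$ gives the orbital currents, and symmetric $A$ gives the fields with half-integer $p$. The operation $C$ that changes the sign of all fields with half-integer $p$ therefore acts as $K_A\to-K_{A^T}$. Equation (\ref{ops}) says that a product of a Pauli matrix and a field is local precisely when it is invariant under $C$ combined with conjugation by $\sigma_z$.

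\subsection{Action of time reversal}

From Eqs.~(\ref{Theta}) and (\ref{inout}), $\Theta$ sends $\chi(x)$ to $\sigma_z\Omega\chi(-x)$, where
\begin{equation}
\Omega_{i\mu,j\nu}=i\mu\,\delta_{ij}\delta_{\mu,-\nu}
\end{equation}
is {\em antisymmetric}. A Hermitian orbital current $\chi^\dagger a\chi$ goes to $\chi^\dagger\Omega^\dagger a^T\Omega\chi$. The ten currents that preserve $\Omega$ are odd, and they generate $Sp(4)=SO(5)$. The other five are even.

The vector of $SO(6)$ is the antisymmetric tensor of $SU(4)$. We choose a real orthonormal basis $e_1,\dots,e_6$ for it, with $e_1$ along $\Omega$. For antisymmetric $A$ the action just found is then
\begin{equation}
\Theta:\ K_A(x)\to K_{RA^*R}(-x),\qquad R={\rm diag}(-1,1,1,1,1,1). \label{TK}
\end{equation}

For symmetric $A$, Schur's lemma applied to the ${\bf 20'}$ gives $\sigma_+K_A\to\eta\,\sigma_-K_{RA^*R}$, with a single constant $\eta$. We fix $\eta$ from the bare flip operator. This is the member of the ${\bf 20'}$ with the largest eigenvalue of $L$. Hence
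\begin{equation}
\sigma_+^{\rm bare}\propto\sigma_+K_{zz^T},\qquad z=e_5+ie_6, \label{barez}
\end{equation}
where $z$ is the vector with $L=2$. We may place $z$ in the $5$-$6$ plane because $L$ belongs to $Sp(4)$, so that $z$ is orthogonal to $e_1$. Now $Rz=z$, and $\Theta$ must send $\sigma_+^{\rm bare}$ to its Hermitian conjugate. Therefore $\eta=1$. We can thus use Eq.~(\ref{TK}) for all $A$, with the transformed Pauli matrices obeying Eq.~(\ref{Theta}).

\subsection{Two-electron assisted hopping}

Define
\begin{equation}
B_1=X_{12}-X_{21},\quad B_2=X_{11}+X_{22},\quad B_3=i(X_{12}+X_{21}),\quad B_4=i(X_{11}-X_{22}).
\end{equation}
These commute, and the bracket in Eq.~(\ref{H2}) equals $\frac12(5B_1^2-B_2^2-B_3^2-B_4^2)$. The leading term of ${\cal H}_2$ is obtained by letting the $B_n$ act on Eq.~(\ref{barez}) as $SO(6)$ generators.

The vector $z$ is the antisymmetric product of the orbitals $(1+)$ and $(2+)$. Acting on it, one finds that $B_1z\propto e_1$ and $B_mB_nz\propto\delta_{mn}z^*$. With a suitable choice of $e_2,e_3,e_4$, the $B_n$ therefore act, up to a common factor, as $E_n=e_nz^\dagger-z^*e_n^T$. Since $E_nz=2e_n$ and $E_n^2z=-2z^*$, acting twice on the tensor $zz^T$ gives
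\begin{equation}
E_n^2\,(zz^T)=8\,e_ne_n^T-4\,(e_5e_5^T+e_6e_6^T).
\end{equation}
The combination in ${\cal H}_2$ then gives $48(e_1e_1^T-\frac16)$.

We identify traceless diagonal matrices with vectors, and absorb a phase into $\sigma_+$. The Hamiltonian becomes
\begin{equation}
{\cal H}_\theta={\cal H}_0+\pi\,\sigma_xK_\theta(0), \label{Hstar}
\end{equation}
with
\begin{equation}
\theta=t\,\omega,\qquad \omega=\tfrac16(5,-1,-1,-1,-1,-1),\qquad t\propto|\lambda| . \label{seg}
\end{equation}
We define the regularized model by Eq.~(\ref{Hstar}), with $K_\theta$ smeared symmetrically over a distance $1/W$, where $W$ is the cutoff. By Eq.~(\ref{TK}), ${\cal H}_\theta$ is allowed for every real traceless diagonal $\theta$, and we treat this general case.

\section{Stable Manifold of Fixed Points}
\label{fp}

\subsection{Analysis of the solvable Hamiltonian}

The five diagonal currents are gradients of free bosons. For each value of $\sigma_x$, Eq.~(\ref{Hstar}) is linear in these gradients, so it is a fixed point for every $\theta$.

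To find the scaling dimensions, insert an operator at imaginary time zero and use radial quantization. Let $s_1$ and $s_2$ be the values of $\sigma_x$ after and before the insertion. Let $H_n$ be the modes of the diagonal currents, with $[H^a_m,H^b_n]=m\delta^{ab}\delta_{m+n,0}$. These currents are sums of exponentials with half-integer $p$. Around an operator of charge $Q$ they therefore acquire a factor $(-1)^Q$, so $n$ is an integer for even $Q$ and a half-integer for odd $Q$.

The impurity line crosses the unit circle at angles $0$ and $\pi$. The dilatation operator is
\begin{equation}
D=D_0+\sum_nc_n\,\theta\cdot H_n,\qquad c_n=\tfrac12\left(s_1-s_2e^{i\pi n}\right), \label{D}
\end{equation}
where $D_0$ contains $\frac12H_0^2+\sum_{n>0}H_{-n}\cdot H_n$, the first term being absent for odd $Q$. Completing the squares shifts each mode and leaves the constant $-\frac14\theta^2\sum_n(1-s_1s_2\cos\pi n)$. With a smooth cutoff, Poisson summation shows that $\sum_n\cos\pi n=0$, and that $\sum_n1$ is the same for integer and half-integer $n$. The constant is thus common to all operators, including the identity, and is just the shift of the ground state energy.

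The only change in the spectrum is therefore
\begin{equation}
H_0\to H_0+\tfrac12(s_1-s_2)\,\theta . \label{shift}
\end{equation}
Operators that commute with $\sigma_x$ keep their dimensions. So do {\em all} operators of odd charge, since they have no zero mode.

Consider now the operators built from ${\cal V}$. Those that commute with $\sigma_x$ have integer dimensions. Apart from the identity and irrelevant operators, they are the 35 marginal operators
\begin{equation}
K_A\ \ (A\ {\rm antisymmetric}),\qquad \sigma_xK_A\ \ (A\ {\rm symmetric}). \label{marg}
\end{equation}
The others flip $\sigma_x$. With $\tau_\pm=(\sigma_z\mp i\sigma_y)/2$, the local ones are
\begin{equation}
{\cal O}_F=\tau_+F+\tau_-\,CF,
\end{equation}
one for each field $F$ in ${\cal V}$. These fields are labeled by an oscillator level $m\ge0$ and by an eigenvalue $q$ of $H_0$. The latter lies in the lattice $\Lambda$ of integer six-vectors whose components sum to zero. By Eq.~(\ref{shift}), the dimension of ${\cal O}_F$ is
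\begin{equation}
\Delta(q,m)=\tfrac12|q+\theta|^2+m . \label{dim}
\end{equation}

\subsection{Absence of allowed relevant operators}

Some of the dimensions (\ref{dim}) are less than one, so we need the parities under $\Theta$. Let $P$ be Hermitian conjugation followed by $\Theta$. This map is linear, and on Hermitian operators it coincides with $\Theta$.

Equation (\ref{TK}) gives $CP\,K_A(x)=-K_{RAR}(-x)$. The $n$th mode of $K_A$ is thus sent to $(-1)^n$ times the $n$th mode of $K_{RAR}$. The modes generate ${\cal V}$ from the identity, and conjugation by $R$ multiplies a field of weight $q$ by $(-1)^{q_1}$. Hence
\begin{equation}
CP\,F=(-1)^{q^2/2+m+q_1}F .
\end{equation}
Also $P\tau_\pm=-\tau_\mp$, so that $P{\cal O}_F=-{\cal O}_{CPF}$. The space of operators with given $(q,m)$ is closed under Hermitian conjugation. Its Hermitian members therefore have
\begin{equation}
\mbox{parity under }\Theta=-(-1)^{\ell(q)+m},\qquad
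\ell(q)=\tfrac12q^2+q_1=\tfrac12\left(|q+e_1|^2-1\right)\ge0 . \label{par}
\end{equation}
This holds for all $\theta$. Indeed, for $s_2=-s_1$ only even modes enter Eq.~(\ref{D}), and shifting these does not change $(-1)^m$. As a check, $q=m=0$ gives $\sigma_z$, which is odd.

We now define the open set ${\cal S}$ by $\theta\notin\Lambda$ and
\begin{equation}
|q+\theta|^2>2\quad\mbox{for all }q\in\Lambda\mbox{ with }\ell(q)\mbox{ odd}. \label{S}
\end{equation}
For $\theta$ in ${\cal S}$, every $\Theta$-even ${\cal O}_F$ is irrelevant. For $m=0$ this is Eq.~(\ref{S}), and for $m\ge1$ it follows from $q+\theta\ne0$.

The set ${\cal S}$ is not empty. On the line (\ref{seg}), using $q\cdot\omega=q_1$ and $\omega^2=5/6$,
\begin{equation}
\Delta(q,0)=h+(1-t)\,\tfrac12q^2+t\,\ell(q),\qquad h=\frac{5t^2}{12}. \label{line}
\end{equation}
If $\ell$ is odd, then $\ell\ge1$ and $q^2/2\ge1$. Thus $\Delta\ge1+h$, and {\em the whole segment $0<t\le1$ lies in ${\cal S}$}.

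At $t=1$, Eq.~(\ref{line}) gives six relevant operators, all odd and of dimension $5/12$. The even ones start at $17/12$. By the triangle inequality, ${\cal S}$ contains the ball
\begin{equation}
|\theta-\omega|<\sqrt{17/6}-\sqrt2\approx0.27 .
\end{equation}

For small $t$ the result has a simple interpretation. The term $\sigma_xK_\theta$ is like the longitudinal coupling of an anisotropic Kondo model, and the operators with $q=e_j-e_k$ are the transverse couplings. The five with $q=e_j-e_1$ become relevant, but time reversal forbids them. The twenty with $j,k\ge2$ are allowed. They are unchanged at first order in $t$ and become irrelevant at second order.

It remains to examine operators not built from ${\cal V}$ alone. A general core operator has dimension
\begin{equation}
\Delta=\frac{Q^2}{16}+\frac{j(j+1)}{6}+\Delta_6+N . \label{gen}
\end{equation}
Here $j$ labels the $SU(2)_4$ spin tower, $\Delta_6\ge0$ is the $SU(6)$ contribution, and $N$ is the descendant level of the charge and spin currents. For $\theta\notin\Lambda$ only the identity has $\Delta=0$. The neutral spin singlets then fall into four classes.
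\begin{enumerate}
\item No spectator field and $N=0$. Then $Q=j=0$, and these are the operators treated above.
\item No spectator field and $N\ge1$. Then $\Delta\ge1$, with equality only for the charge current.
\item One spectator field. The core factor has odd charge, so its spectrum is that of Eq.~(\ref{ops}). For each sign of the charge there are sixteen operators of dimension $1/2$, and all others have dimension at least one. The product is marginal for these sixteen and irrelevant otherwise.
\item Two or more spectator fields. Then $\Delta\ge1$, with equality only for the bilinears $\zeta^\dagger\zeta$.
\end{enumerate}
Hence there is no allowed relevant operator anywhere in ${\cal S}$.

\subsection{Marginal operators and stability}

Marginal operators could still drive the system away, as they do in the weak coupling Kondo problem. We now show that they do not.

First we identify the sixteen operators in class 3. The incoming fields have not yet met the impurity, so they have free correlations and dimension $1/2$. By $\Theta$, so do the outgoing fields. According to Eq.~(\ref{inout}), each order in the expansion of $\langle\psi_{\rm out}\psi^\dagger_{\rm in}\rangle$ in $\theta$ contains a factor ${\rm tr}(\sigma_z\sigma_x^k)=0$. Therefore
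\begin{equation}
\langle\psi_{\rm out}\psi^\dagger_{\rm in}\rangle=0 . \label{S0}
\end{equation}
The eight $\psi_{\rm in}$ and eight $\psi_{\rm out}$ are thus linearly independent, and they exhaust the sixteen. The complete list of marginal neutral singlets is Eq.~(\ref{marg}), the charge current, $\zeta^\dagger\zeta$, and $\zeta^\dagger\psi_{\rm in}$ and $\zeta^\dagger\psi_{\rm out}$ with their conjugates.

Next we construct a larger family of fixed points in two steps.
\begin{enumerate}
\item Add any Hermitian combination of the operators (\ref{marg}) just before the impurity, and its image under $\Theta$ just after. For each value of $\sigma_x$ the interaction is still linear in the $SU(6)$ currents. It only rotates them by a fixed group element as they pass the origin, so this is again a fixed point \cite{CKLM,RS}.
\item Further out on the incoming side, add any spin independent one-body potential acting on all channels, including the spectators. Add its image on the outgoing side. This only changes the bases of incoming and outgoing electrons, so it too gives a fixed point.
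\end{enumerate}
Both steps are exact for finite couplings and respect all three symmetries.

Each marginal operator in our list is either one of the terms added on the incoming side or the image of one. The first order variations within this family therefore span {\em all} allowed marginal operators. We can thus choose a manifold of exact fixed points through ${\cal H}_\theta$ whose tangent space is the whole allowed marginal space.

Let $u$ be coordinates along this manifold, and let $y$ be the remaining allowed couplings. For $\theta$ in ${\cal S}$ all of the $y$ are irrelevant. Since $y=0$ is a fixed point for every $u$, the renormalization group equations take the form
\begin{equation}
\frac{dy}{dl}=-\Gamma(u)\,y+O(y^2),\qquad \frac{du}{dl}=O(y).
\end{equation}
The eigenvalues of $\Gamma$ are the values of $\Delta-1$. By continuity they exceed some $\gamma>0$ near ${\cal H}_\theta$. For small initial couplings, $y$ decays at least as fast as $e^{-\gamma l}$, and the total drift of $u$ is of order $y(0)/\gamma$.

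Hence {\em for $\theta$ in ${\cal S}$, every allowed Hamiltonian sufficiently close to ${\cal H}_\theta$ flows to a nearby fixed point of the same family}. This is our main result.

The nearby fixed points need no separate solution. In step 1 the currents are rotated by some $G$ in $SU(6)$ for $\sigma_x=1$, and by $G^*$ for $\sigma_x=-1$. Any such $G$ can be written as $O_1e^{-i\pi\theta'}O_2$, with $\theta'$ diagonal and $O_{1,2}$ in $SO(6)$. The factors $O_{1,2}$ are ordinary potential scattering. Up to changes of the incoming and outgoing bases, every member of the family is therefore some ${\cal H}_{\theta'}$.

\subsection{Leading irrelevant operators}

On the segment $0<t\le1$, the lowest allowed ${\cal O}_F$ have dimension $1+h\le17/12$. They include the twenty with $q=e_j-e_k$ and $j,k\ge2$, which are not time derivatives. We check that no other allowed irrelevant operator lies lower.

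The irrelevant operators of class 3 have $\Delta\ge3/2$. Those of classes 2 and 4 could compete only if they contained a core factor, other than the identity, with dimension below $h$. By Eqs.~(\ref{line}) and (\ref{gen}), this could happen only for $(Q,j)=(0,1)$ or $(\pm2,0)$.

At $\theta=0$ the operators in these two sectors have $\Delta\ge1$, and hence $\Delta_6\ge2/3$. Their $SU(6)$ weights $w$ thus belong to the towers $r=2,3,4$ of Eq.~(\ref{towers}). Adding $\pm\omega$ changes $r$ by one, so both $w^2/2$ and $|w\pm\omega|^2/2$ are at least $5/12$. It follows that
\begin{equation}
\tfrac12|w\pm t\omega|^2=\tfrac12(1-t)w^2+\tfrac12t|w\pm\omega|^2-\tfrac5{12}t(1-t)\ge\tfrac5{16}.
\end{equation}
These core factors have dimension at least $\frac14+\frac5{16}>h$. The leading irrelevant dimension on the segment is therefore exactly $1+h$.

\subsection{Physical consequences}

Three properties hold throughout the phase.

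First, Eq.~(\ref{S0}) says that the one-electron $S$-matrix at the Fermi energy vanishes on four orbital channels. An electron entering one of them never leaves as a single electron, whereas in a Fermi liquid this matrix is unitary. Potential scattering changes only which four channels are involved.

Second, the residual entropy is $\ln2$. For each value of $\sigma_x$ the interaction in Eq.~(\ref{Hstar}) only shifts the ground state energy, so the entropy is that of the decoupled doublet.

Third, the impurity is nevertheless not frozen, since no local operator other than the identity has dimension zero. For ${\cal H}_\theta$,
\begin{equation}
\langle\sigma_z(\tau)\sigma_z(0)\rangle\sim|\tau|^{-\theta^2}.
\end{equation}

The exponents depend on the fixed point that is reached, and we give them on the segment. The orbital magnetic susceptibility is set by $\sigma_z$. The specific heat is second order, and the resistivity first order, in the leading irrelevant couplings \cite{AL}. Thus
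\begin{equation}
\chi_{\rm orb}\sim T^{2h-1},\qquad \Delta C_V\sim T^{2h},\qquad \Delta\rho\sim T^{h},\qquad 0<h\le\tfrac5{12}.
\end{equation}
The argument leading to Eq.~(\ref{S0}) does not remove the first order term, because the irrelevant operator supplies a second flip of $\sigma_x$. At $t=1$ the three powers are $-1/6$, $5/6$ and $5/12$.

\subsection{Symmetry breaking perturbations}

Perturbations that break spatial symmetries are all allowed operators, so they are covered by the analysis above. For example, Eq.~(\ref{barez}) splits a strain $M\sigma_+^{\rm bare}+{\rm h.c.}$, with $M$ real, into two parts. The part containing $\sigma_x$ shifts $\theta_5-\theta_6$ by an amount of order $M/W$. The part containing $\sigma_y$ has $q=\pm(e_5-e_6)$ and is irrelevant. A small strain thus changes the exponents slightly but produces no crossover, in contrast to Eq.~(\ref{TM}). Near $t=1$ the stable region has a width of order one in $\theta$. As $t\to0$ its width shrinks as $t^2$.

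The protecting symmetries themselves do matter. An orbital magnetic field couples to $\sigma_z$ and is relevant. Spin-orbit scattering, which we have neglected as in Ref.~\cite{MF}, admits the sector $(Q,j)=(0,1)$. At $t=1$ these operators have dimension at least $\frac13+\frac5{12}=\frac34$. A spin-orbit energy $\epsilon_{\rm so}$ can then destroy the fixed point only below a temperature of order $W(\epsilon_{\rm so}/W)^4$.

\section{Three-Site Impurity at Weak Coupling}
\label{weak}

The two-state model needs phase shifts near $\pm\pi/4$. We now connect its phase to a weakly coupled impurity on three sites, with creation operators $d^\dagger_{1,2,3}$.

The three bond currents $S^a=-i\epsilon_{abc}d_b^\dagger d_c$ form a spin 1 and are odd under $\Theta$. The electron currents $J^z=\psi^\dagger L\psi/2$, $J^-=B_1$ and $J^+=B_1^\dagger$ generate an orbital $SU(2)_4$, and their Cartesian components are also odd. The one-electron assisted hopping
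\begin{equation}
{\cal H}_K={\cal H}_0+g\,{\bf S}\cdot{\bf J}(0) \label{HK}
\end{equation}
is therefore allowed. It is the spin-1 four-channel Kondo model. For small $g>0$ it flows to the overscreened fixed point given by fusion with spin 1 \cite{AL}.

This fixed point is the member of our family with
\begin{equation}
\theta_K=\tfrac13(2,0,0,0,-1,-1).
\end{equation}
To see this, note that $K_{\theta_K}$ is obtained from Eq.~(\ref{barez}) by acting with $B_1^2$. It thus involves only the orbital $SU(2)_4$ sector, which rotates $e_1,e_5,e_6$. On these three vectors $e^{\mp i\pi\theta_K}$ is a phase times a rotation by $\pi$ about $e_1$. The factor $L$ in Eq.~(\ref{inout}) gives a second such rotation, so the physical currents ${\bf J}$ are continuous across the impurity.

Elementary boundary conditions with this property are labeled by a spin $S=0,\frac12,\dots,2$, and have entropy $\ln\{2\sin[(2S+1)\pi/6]\}$ \cite{Cardy,AL}. The value $\ln2$ selects $S=1$.

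The identification provides an independent check of our solution. At $\theta_K$, Eq.~(\ref{dim}) gives three relevant operators of dimension $1/3$ and three of dimension $2/3$. These are the known dimensions of the impurity spin and of channel anisotropy for four channels \cite{AL,ALPC}. The known one-electron amplitude, $\cos[(2S+1)\pi/6]/\cos(\pi/6)$, vanishes for $S=1$, in agreement with Eq.~(\ref{S0}).

Now consider the line
\begin{equation}
\theta(a)=\omega+a\nu,\qquad \nu=(-1,1,1,1,-1,-1),\qquad 0\le a\le\tfrac16,
\end{equation}
which ends at $\theta_K$. For $\ell=1$ we have $q+e_1=e_i+e_j-e_k$ with distinct indices, and so
\begin{equation}
\Delta(q,0)\ge\tfrac{17}{12}-3a+3a^2 .
\end{equation}
This bound is attained. It exceeds one for $a<1/6$ and equals one at $a=1/6$. For $\ell\ge3$ we have $|q+\theta|\ge\sqrt{41/6}-\sqrt{1/6}>\sqrt2$. The line therefore lies in ${\cal S}$ except for its end point: {\em the Kondo fixed point is on the edge of the stable phase}.

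Both Eq.~(\ref{HK}) and this line are invariant under separate rotations of $(e_1,e_5,e_6)$ and $(e_2,e_3,e_4)$. At $\theta_K$ the relevant operators are vectors under one of these two groups, and the nine marginal ${\cal O}_F$ are vectors under both. Apart from potential scattering, the only invariant operator that is not irrelevant is $\sigma_xK_\nu$, which changes $a$.

An arbitrarily weak invariant perturbation of Eq.~(\ref{HK}) that contains this operator, with the sign that lowers $a$, thus takes the system into the phase. Since the phase is open, one may then add any sufficiently small strain, and a small bare tunnelling of {\em either} sign. In Ref.~\cite{MF} the tunnelling had to have the unconventional sign.

This last argument uses two standard inputs that Section \ref{fp} did not need. One is the fusion rule for the end point of the Kondo flow. The other is that each boundary operator is the low energy limit of some local operator of the microscopic model. We have not calculated the nonuniversal coefficient relating the two, nor the size of the basin at weak coupling. We expect the tolerated splittings there to be at most of order $T_K$.

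\section{Conclusions and Prospects for Experiments}
\label{concl}

We have shown that a tunnelling impurity can have a non-Fermi-liquid ground state over an open set of couplings when the only symmetries are charge conservation, spin rotation and time reversal. The triangular symmetry and the degenerate impurity doublet required in Ref.~\cite{MF} can both be given up. Strain, which sets the lowest temperature at which 2CK behavior can be seen, here only shifts the exponents.

There is a price. Four orbital channels must couple to the impurity, and the fixed points are not of the 2CK type. The phase occupies an open region of couplings, but we have not shown that any known defect lies in it. Electron assisted tunnelling is weak for heavy atoms \cite{AC}, so electronic orbital doublets and engineered structures in light metals seem better candidates. We do not propose the phase as an explanation of the nanoconstriction data of Ref.~\cite{Ralph}. Its signature would be a power law anomaly that is cut off by a magnetic field but not by stress, with an exponent that varies continuously with stress.

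We have not determined where the system flows outside ${\cal S}$. It also remains open whether a similar phase exists with fewer channels, or with spin-orbit scattering present.

\end{document}
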